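\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\maxsing}{\operatorname{maxsing}(X_w)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The number of singular components of a Schubert variety]{The Number of Singular Components of a Schubert Variety in $SL(n)/B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
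Billey and Warrington asked how the number of irreducible components of the singular locus of a Schubert variety $X_w\subseteq SL(n)/B$ is distributed when $n$ is large. We answer this question with a local limit theorem. The number is asymptotically Gaussian, with mean $\sim n^2/4$ and variance $\sim\bigl(\frac18+\frac{(21-2\pi^2)^2}{648}\bigr)n^3$, and the Gaussian density gives the asymptotic number of Schubert varieties with exactly $k$ components throughout the central range. We also give an exact formula for the mean. Finally, we show that a typical component has codimension close to $2\log n$ and Kazhdan-Lusztig polynomial $1+q$, and we find the frequency of every other polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $w\in\fS_n$, let $X_w\subseteq SL_n(\mathbb C)/B$ be the Schubert variety of dimension $\ell(w)$. Its singular locus is a union of smaller Schubert varieties. We write $\maxsing$ for the set of $v$ such that $X_v$ is an irreducible component of this locus, and we put
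\[
N(w)=\#\maxsing .
\]
By a theorem of Lakshmibai and Sandhya \cite{LS}, $N(w)=0$ exactly when $w$ avoids $3412$ and $4231$. The set $\maxsing$ was determined independently by Billey and Warrington \cite{BW}, Cortez \cite{Co}, Kassel, Lascoux and Reutenauer \cite{KLR}, and Manivel \cite{Ma1}. The components fall into three infinite families. Their Kazhdan-Lusztig polynomials and generic singularities are known \cite{BW,Co,Ma2}.

The classification does not say how large the singular locus usually is, or which families dominate it. Billey and Warrington observed that $N(w)$ can have order $n^4$, and they closed their paper by asking for the distribution of $N$ on $\fS_n$ for large $n$. The smooth Schubert varieties have been enumerated (by Haiman; see \cite{BMB}), and they form a vanishing fraction of the whole. We know of no earlier determination of even the order of magnitude of $N(w)$ for typical $w$.

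In this paper we determine the distribution. Our starting point is that almost all components correspond to pairs of Bruhat covers of $w$ whose rectangles cross like a plus sign. A random permutation has only about $n\log n$ covers, by a formula of Adin and Roichman \cite{AR}, but they turn out to cross about $n^2/4$ times. We take the classification as input, and we treat only type $A$.

Several ideas come from elsewhere. Eppstein and Simons \cite{ES} found a related statistic of order $n^2$, the number of junctions in a confluent drawing of a random two-dimensional poset. That all boxed patterns of a given length have the same mean appears in work of Kitaev, Qiu and Xu \cite{KQX}. Chatterjee and Diaconis \cite{CD} used random points in a square to treat a statistic of $w$ and one of $w^{-1}$ together. Our martingale argument is of the kind developed by Penrose and Yukich \cite{PY}, and the use of decoupling to bound a characteristic function is as in Berkowitz \cite{Be}.

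\section{Main results}\label{sec:main}

Probabilities refer to the uniform distribution on $\fS_n$, and logarithms are natural. Set
\[
\sigma^2=\frac18+\frac{(21-2\pi^2)^2}{648}=0.12745\ldots
\]

\begin{thm}\label{thm:main}
As $n\to\infty$, uniformly in $k\in\mathbb Z$,
\[
\#\{w\in\fS_n: N(w)=k\}
=\frac{n!}{\sigma\sqrt{2\pi n^3}}
\left(\exp\Bigl(-\frac{(k-n^2/4)^2}{2\sigma^2n^3}\Bigr)+o(1)\right).
\]
Moreover $\Var N\sim\sigma^2n^3$, and $(N-n^2/4)/(\sigma n^{3/2})$ converges in distribution to a standard normal variable.
\end{thm}

In particular, $N(w)/\dim X_w\to1$ in probability. The mean can be found exactly. With $H_m=1+\frac12+\dots+\frac1m$ and $0\le M\le n-2$, put
\begin{equation}\label{eq:nu}
\nu_M=(n+M+1)(H_n-H_{M+1})-\frac{(n-M-1)(2M+1)}{M+1}.
\end{equation}

\begin{thm}\label{thm:mean}
For every $n$,
\[
\E N=\sum_{M=2}^{n-2}\nu_M\Biggl(1-\frac1M
+\sum_{\substack{i,j\ge1\\ i+j=M}}\frac{i!\,j!}{M!}
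+\sum_{\substack{i,j\ge0\\ i+j\le M-3}}\frac{i!\,j!}{M!}\Biggr).
\]
Consequently $\E N=\frac14n^2+\frac12n\log^2n+O(n\log n)$.
\end{thm}

Our third theorem describes the components themselves. Let $c(i,a)$ be the unsigned Stirling number of the first kind.

\begin{thm}\label{thm:typical}
\begin{enumerate}
\item Choose $(w,v)$ uniformly among the pairs with $w\in\fS_n$ and $v\in\maxsing$. Then $P_{v,w}=1+q$ with probability tending to $1$, and
\[
\frac{\ell(w)-\ell(v)-2\log n}{\sqrt{2\log n}}
\]
converges in distribution to a standard normal variable.
\item Fix $k\ge2$. The expected numbers of $v\in\maxsing$ with $P_{v,w}=1+q^k$ and with $P_{v,w}=1+q+\dots+q^k$ are asymptotic to $\gamma_k\,n\log n$ and $\gamma'_k\,n\log n$ respectively, where
\[
\gamma_k=\sum_{i,j\ge0}\frac{i!\,j!}{(i+j+k+1)!},\qquad
\gamma'_k=\sum_{i,j\ge k}\ \sum_{\min(a,b)=k}\frac{c(i,a)\,c(j,b)}{(i+j)!}.
\]
\end{enumerate}
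\end{thm}

In Section~\ref{sec:prelim} we recast the classification in a form suited to counting, and in Section~\ref{sec:mean} we prove Theorem~\ref{thm:mean}. Sections~\ref{sec:prep} and~\ref{sec:lin} reduce the fluctuations of $N$ to those of a sum over single covers. That sum is analyzed in Section~\ref{sec:clt}. In Section~\ref{sec:switch} we introduce moves whose effect on $N$ can be computed exactly, and we use them in Section~\ref{sec:llt} to finish the proof of Theorem~\ref{thm:main}. Section~\ref{sec:kl} proves Theorem~\ref{thm:typical}, and Section~\ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prelim}

A \emph{picture} is a finite set of points in the plane with distinct abscissas and distinct ordinates. Reading the heights from left to right gives a permutation, its \emph{pattern}. The picture of $w$ is $\{(i,w(i))\}$. All rectangles have sides parallel to the axes.

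An \emph{inversion} is a pair of points $(p,p')$ with $p$ northwest of $p'$. Its \emph{interior} is the set of points strictly inside the rectangle spanned by $p$ and $p'$. A \emph{cover} is an inversion with empty interior, and we identify it with its rectangle. Two rectangles $I\times J$ and $I'\times J'$ \emph{cross} if, after exchanging them if necessary, $I'\subset\operatorname{int}I$ and $J\subset\operatorname{int}J'$.

Suppose $p_1,p_2,p_3,p_4$, listed from left to right, have pattern $3412$. The vertical lines through $p_2,p_3$ and the horizontal lines through $p_1,p_4$ divide their bounding box into nine cells. We call the middle one the center and name the others by compass directions.

\begin{dfn}
\begin{enumerate}
\item A \emph{cut} is an inversion together with a partition of its interior into a nonempty \emph{lower part} and a nonempty \emph{upper part}, such that every point of the first is southwest of every point of the second.
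\item A \emph{crossing} is an unordered pair of covers that cross. Equivalently, it is an occurrence of $3412$ in which $(p_1,p_4)$ and $(p_2,p_3)$ are covers.
\item A \emph{neck} is an occurrence of $3412$ such that the points in the center form a nonempty decreasing sequence, and every other point inside the bounding box lies in the northwest or southeast cell.
\end{enumerate}
\end{dfn}

We quote the classification of \cite{BW,Co,KLR,Ma1} in the interval pattern form of \cite{WY}. The polynomials are computed in \cite{BW}. Dots denote decreasing runs of consecutive integers, which may be empty.

\begin{fact}\label{fact:class}
We have $v\in\maxsing$ if and only if there is a set $Z$ of positions such that $v$ and $w$ agree outside $Z$, their patterns $\tilde v,\tilde w$ on $Z$ satisfy $\ell(w)-\ell(v)=\ell(\tilde w)-\ell(\tilde v)$, and one of the following holds.
\begin{enumerate}
\item[I.] For some $a,b\ge1$,
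\begin{align*}
\tilde v&=[a+1,\dots,1,\ a+b+2,\dots,a+2],\\
\tilde w&=[a+b+2,\ a+1,\dots,2,\ a+b+1,\dots,a+2,\ 1].
\end{align*}
Here $P_{v,w}=1+q+\dots+q^{\min(a,b)}$.
\item[II.] For some $a,b\ge0$,
\begin{align*}
\tilde v&=[a+1,\dots,1,\ a+3,\ a+2,\ a+b+4,\dots,a+4],\\
\tilde w&=[a+3,\ a+1,\dots,2,\ a+b+4,\ 1,\ a+b+3,\dots,a+4,\ a+2].
\end{align*}
Here $P_{v,w}=1+q$ and $\ell(w)-\ell(v)=a+b+3$.
\item[III.] For some $m\ge1$,
\[
\tilde v=[1,\ m+3,\dots,2,\ m+4],\qquad
\tilde w=[m+3,\ m+4,\ m+2,\dots,3,\ 1,\ 2].
\]
Here $P_{v,w}=1+q^{m+1}$.
\end{enumerate}
\end{fact}

A point of a set is \emph{maximal} if no point of the set is northeast of it, and \emph{minimal} if none is southwest of it.

\begin{prop}\label{prop:bij}
The elements of $\maxsing$ of types I, II and III are in bijection with the cuts, crossings and necks of $w$, respectively. For a cut, $a$ counts the maximal points of the lower part and $b$ the minimal points of the upper part. For a crossing, $a$ counts the maximal points of the southwest cell and $b$ the minimal points of the northeast cell. For a neck, $m$ counts the points in the center.
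\end{prop}

\begin{proof}
For a point $z=(i,w(i))$ with $i\notin Z$, let $d(z)$ be the number of points of $w|_Z$ northwest of $z$ minus the corresponding number for $v|_Z$. The point $z$ forms $2d(z)$ more inversions with $w|_Z$ than with $v|_Z$. In all three types $d$ takes only the values $0$ and $1$. So the length condition says that no point outside $Z$ lies in the region $d=1$.

In types I and II, let $A$ and $A'$ be the decreasing runs of lengths $a$ and $b$ displayed in $\tilde w$. In type I, the region $d=1$ is the rectangle spanned by the first and last points of $w|_Z$, with everything southwest of a point of $A$ or northeast of a point of $A'$ removed. It is empty exactly when this inversion has a cut whose lower part has maximal points $A$ and whose upper part has minimal points $A'$.

In type II, the four points outside $A\cup A'$ form a $3412$. The region consists of all their cells except the northwest and southeast ones, with the same quadrants removed. It is empty exactly when the four points form a crossing, $A$ is the set of maximal points of the southwest cell, and $A'$ is the set of minimal points of the northeast cell.

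In type III, the four moved points form a $3412$, and the region consists of the same seven cells with nothing removed. This gives the necks.

Finally, $v$ determines $Z$ and the type. Indeed, $Z$ consists of the positions where $v$ and $w$ differ, together with the points in the center when the moved points form a $3412$.
\end{proof}

Thus $N$ is the total number of cuts, crossings and necks. Each of these notions is preserved by reflection in the diagonal $y=x$.

Let $Z_1,\dots,Z_n$ be independent uniform points of $[0,1]^2$, and put $\Omega_k=\{Z_1,\dots,Z_k\}$. The pattern of $\Omega_n$ is uniform on $\fS_n$, so we regard $N$ as a function of $\Omega_n$.

\section{The mean}\label{sec:mean}

A subset of a picture is \emph{boxed} if its bounding box contains no other point. The next lemma is known \cite{KQX} (see \cite{AR} for $M=0$), but we include the short proof.

\begin{lem}\label{lem:boxed}
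For each $\tau\in\fS_{M+2}$, the expected number of boxed subsets of $\Omega_n$ with pattern $\tau$ is $\nu_M/M!$. Moreover, $\sum_M\nu_M=n(n-1)/4$, and uniformly in $M$,
\begin{equation}\label{eq:nuasym}
\nu_M=n\log\frac n{M+1}+O(n).
\end{equation}
\end{lem}

\begin{proof}
The pattern of $\Omega_{M+2}$ is uniform and independent of its sets of abscissas and ordinates. Hence the expectation does not depend on $\tau$. Summing it over the $M!$ patterns that begin with $M+2$ and end with $1$ gives the expected number of inversions with exactly $M$ interior points. Two positions at distance $r>M$ form such an inversion with probability $(r-M)/(r(r+1))$. By partial fractions,
\[
\sum_{r=M+1}^{n-1}\frac{(n-r)(r-M)}{r(r+1)}=\nu_M .
\]
So $\sum_M\nu_M$ is the expected number of inversions. The estimate follows from \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
To each cut, crossing or neck attach the set of all points in its closed bounding box. We count the possibilities when this set has $M+2$ points.

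For a crossing, the highest point immediately precedes the lowest, and the leftmost point is next above the rightmost. Choose the pattern of the other $M-2$ points, a horizontal gap for the first pair, and a vertical gap for the second. This gives $(M-2)!\,(M-1)^2=M!\,(1-1/M)$ possibilities.

A cut whose parts have sizes $i$ and $j$ has $i+j=M$, and there are $i!\,j!$ possibilities. A neck with $i$ points in the northwest cell and $j$ in the southeast cell has $i+j\le M-3$, and again there are $i!\,j!$ possibilities. Lemma~\ref{lem:boxed} now gives the exact formula.

The two inner sums in the formula are $2/M+O(M^{-2})$ and $O(M^{-3})$. So the coefficient of $\nu_M$ is $1+1/M+O(M^{-2})$, and
\[
\E N=\frac{n(n-1)}4+n\sum_{M=2}^{n-2}\frac1M\log\frac n{M+1}+O(n\log n).
\]
The last sum is $\frac12\log^2n+O(\log n)$.
\end{proof}

\section{Preparatory lemmas}\label{sec:prep}

For random variables depending on $n$, we write $Y=\tO(a_n)$ if $\|Y\|_p=O(n^\eps a_n)$ for every $p\ge1$ and $\eps>0$. Such bounds can be multiplied, and they pass to conditional expectations. If one holds uniformly for polynomially many variables, then it holds for their maximum.

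A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. If $Y=\tO(a_n)$, then $\Prob(|Y|>n^\eps a_n)$ is negligible. From now on $c$ denotes a positive absolute constant that may change from line to line.

Call two points of a picture \emph{near} if at most $\log n$ points lie strictly inside the rectangle they span. Let $\alpha$ be the largest area of a rectangle in $[0,1]^2$ with no point of $\Omega_{n-1}$ strictly inside it.

\begin{lem}\label{lem:local}
Let $z$ be either $Z_n$ or a fixed point of the square. Let $\Delta$ be the largest number of points near any one point in $\Omega_{n-1}\cup\{z\}$. Then $\Delta=\tO(1)$, uniformly in $z$, and $\alpha=\tO(1/n)$. Adding $z$ to $\Omega_{n-1}$ creates or destroys at most $2\Delta^2$ covers. Each of them contains $z$ and has area at most $\alpha$.
\end{lem}

\begin{proof}
Fix a point and one of its quadrants, and list the random points in that quadrant by horizontal distance. If the $j$th is near the given point, then its vertical distance has rank at most $1+\log n$ among the first $j$. These ranks are independent and uniform. So the number $Y$ of such $j$ satisfies $\E e^Y\le\exp\bigl(2(1+\log n)H_n\bigr)$. This gives $\Delta=\tO(1)$.

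A rectangle of area at least $16\cdot2^{-j}$ contains one of the $(j+1)2^j$ dyadic rectangles of area $2^{-j}$. Hence
\[
\Prob(\alpha\ge16\cdot2^{-j})\le(j+1)2^j\exp\bigl(-(n-1)2^{-j}\bigr),
\]
and $\alpha=\tO(1/n)$. A created cover joins $z$ to a point near $z$. A destroyed cover contains $z$ and joins two points near $z$. Neither has a point of $\Omega_{n-1}$ in its interior.
\end{proof}

Unless stated otherwise, $\Delta$ refers to $z=Z_n$. Let $C$ be the number of crossings.

\begin{lem}\label{lem:NC}
$N-C=\tO(n)$.
\end{lem}

\begin{proof}
A cut of the inversion $(p,p')$ is determined by the sequence consisting of $p$, the highest point of the lower part, the lowest point of the upper part, and $p'$. Consecutive terms span empty rectangles. So there are at most $n\Delta^3$ cuts.

If a neck has at most $\log n$ points in its center, then consecutive terms of $p_1,p_3,p_2,p_4$ are near. So there are at most $n\Delta^3$ such necks. In any other neck, the interior of $(p_2,p_3)$ is decreasing and has more than $\log n$ points. By Lemma~\ref{lem:boxed}, such an inversion exists with probability at most $\sum_{M>\log n}\nu_M/M!$, which is negligible. There are never more than $n^4$ necks.
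\end{proof}

\begin{lem}\label{lem:conc}
Let $F$ be a bounded function of pictures, possibly depending on $n$. If $F(\Omega_n)-F(\Omega_{n-1})=\tO(a_n)$, then $F(\Omega_n)-\E F(\Omega_n)=\tO(a_n\sqrt n)$. The conclusion is uniform over any family for which the hypothesis is.
\end{lem}

\begin{proof}
Put $\xi_k=F(\Omega_n)-F(\Omega_n\setminus\{Z_k\})$. Then $F(\Omega_n)-\E F(\Omega_n)$ is the sum of the martingale differences
\begin{equation}\label{eq:Dk}
D_k=\E[\xi_k\mid Z_1,\dots,Z_k]-\E[\xi_k\mid Z_1,\dots,Z_{k-1}].
\end{equation}
For $p\ge2$, Burkholder's inequality bounds $\|\sum D_k\|_p$ by a constant depending on $p$ times $(\sum\|D_k\|_p^2)^{1/2}\le2\sqrt n\,\|\xi_n\|_p$.
\end{proof}

\section{Reduction to a sum over covers}\label{sec:lin}

The entropy function $h(x)=-x\log x-(1-x)\log(1-x)$ enters through the identity
\begin{equation}\label{eq:h}
h(x)=\int_0^x\!\!\int_x^1\frac{dt\,ds}{t-s}.
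\end{equation}
We have $\int_0^1h=\frac12$. Also $\int_0^1x^2\log^2x\,dx=\frac2{27}$, and differentiating the beta function gives $\int_0^1x(1-x)\log x\log(1-x)\,dx=\frac{37}{108}-\frac{\pi^2}{36}$. Therefore
\begin{equation}\label{eq:rho}
\int_0^1h^2=\frac14+\rho,\quad\text{where }\rho=\frac{21-2\pi^2}{36},\qquad\text{and}\qquad\sigma^2=\frac18+2\rho^2 .
\end{equation}
For a rectangle $f=[x_0,x_1]\times[y_0,y_1]$, let $\kappa(f)$ be the number of covers of $\Omega_n$ that cross $f$. Put
\[
\varphi_1(f)=(x_1-x_0)h(y_1),\qquad\varphi_2(f)=(y_1-y_0)h(x_1),\qquad\varphi=\varphi_1+\varphi_2 .
\]
Let $S_1$, $S_2$ and $S$ be the sums of $\varphi_1$, $\varphi_2$ and $\varphi$ over all covers.

\begin{lem}\label{lem:kappa}
The supremum of $|\kappa(f)-n\varphi(f)|$ over rectangles $f\subseteq[0,1]^2$ of area at most $\alpha$ is $\tO(\sqrt n)$.
\end{lem}

\begin{proof}
For $(x_0,x_1,y_0,y_1)\in[0,1]^4$, let $K$ count the covers $[s_0,s_1]\times[t_0,t_1]$ with $x_0<s_0$, $s_1<x_1$, $t_0<y_0$ and $y_1<t_1$. By reflection in the diagonal, it suffices to compare $K$ with $n\varphi_1(f)$.

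Covers occur with density $n(n-1)\bigl(1-(s_1-s_0)(t_1-t_0)\bigr)^{n-2}$. So $\E K$ is $n^2$-Lipschitz in each of its four variables, while $K$ is monotone in each. Thus $\sup|K-\E K|$ exceeds its maximum on a grid of mesh $n^{-2}$ by $O(1)$. By Lemmas~\ref{lem:local} and~\ref{lem:conc}, that maximum is $\tO(\sqrt n)$.

Let $f$ have width $a$ and height $b$, and write $H=t_1-t_0$. Integrating over $s_0$ and $s_1$ gives
\[
\E K=\int_0^{y_0}\!\!\int_{y_1}^1\Bigl(\frac{na}H-\frac{1-(1-aH)^n}{H^2}\Bigr)\,dt_1\,dt_0 .
\]
The integral of the second fraction is at most $\int_0^1\min(n,1/H)\,dH=1+\log n$. By \eqref{eq:h}, the integral of the first differs from $na\,h(y_1)$ by at most
\[
na\int_0^b\log(1/t)\,dt=nab\log(e/b)\le(1+\log n)(1+nab).
\]
Since $nab\le n\alpha=\tO(1)$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:lin}
$N-\E N=n(S-\E S)+\tO(n)$.
\end{prop}

\begin{proof}
Give a cover the sign $+$ if adding $Z_n$ creates it, and $-$ if adding $Z_n$ destroys it. Then
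\[
C(\Omega_n)-C(\Omega_{n-1})=\sum\pm\kappa(f)+O(\Delta^4),
\]
where the error accounts for pairs in which both covers are created or destroyed. The corresponding change in $S$ is $\sum\pm\varphi(f)$. By Lemmas~\ref{lem:local} and~\ref{lem:kappa}, the change in $C-nS$ is $\tO(\sqrt n)$. Now apply Lemma~\ref{lem:conc}, and then Lemma~\ref{lem:NC}.
\end{proof}

\section{The variance and the central limit theorem}\label{sec:clt}

\subsection{The variance of $S_1$}

\begin{lem}\label{lem:var}
$\Var S_1=\Var S_2=\bigl(\frac1{16}+\frac\rho2+o(1)\bigr)n$.
\end{lem}

\begin{proof}
List the points as $(x_k,y_k)$ with $y_1<\dots<y_n$. The $x_k$ are independent and uniform, and they are independent of the $y_k$. For $i\le k$, let $J_i(k)$ be the largest open subinterval of $(0,1)$ with right end $x_i$ that contains none of $x_{i+1},\dots,x_k$. For $i<k$, the $k$th and $i$th points form a cover exactly when $x_k\in J_i(k-1)$. Let $W_k$ be the total width of these covers, so that $S_1=\sum h(y_k)W_k$.

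Put $\Psi_k=\sum_{i\le k}|J_i(k)|$. For an interval $J=(s,t)$, let $\psi_J(x)=s+t-2x$ on $J$ and $\psi_J=0$ elsewhere. The arrival of $x_k$ creates the interval $(0,x_k)$, and it replaces each $J_i(k-1)$ containing $x_k$ by $(x_k,x_i)$. Hence
\[
W_k+\Psi_k-\Psi_{k-1}=\tfrac12+\eta_k,\qquad
\eta_k=-\tfrac12\psi_{(0,1)}(x_k)+\sum_{i<k}\psi_{J_i(k-1)}(x_k).
\]
Each $\psi_J$ has integral zero, so the $\eta_k$ are martingale differences. We have $\|\,|J_i(k)|\,\|_2=O(1/(k-i+1))$, so $\|\Psi_k\|_2=O(\log n)$. The sequence $h(y_k)$ has bounded total variation and is independent of the $\Psi_k$. Summation by parts therefore gives
\begin{equation}\label{eq:S1}
\Bigl\|S_1-\tfrac12\sum_kh(y_k)-\sum_kh(y_k)\eta_k\Bigr\|_2=O(\log n).
\end{equation}

Write $J_i=J_i(k-1)$. For $i<j<k$, either $x_i\in J_j$ and $J_i\subset J_j$, or the two intervals are disjoint. If $J\subseteq J'$, then $\psi_{J'}-\psi_J$ is constant on $J$, so $\int\psi_J\psi_{J'}=|J|^3/3$. It follows that
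\[
\E\eta_k^2=\frac1{12}+\frac23\sum_{i<j<k}\E\bigl[\,|J_i|^3\,\mathbf 1_{x_i\in J_j}\bigr].
\]
Use $|J_i|^3=\int_0^{|J_i|}3s^2\,ds$ and put $t=x_j-x_i$. The $(i,j)$ term becomes
\[
\iint_{s,t>0,\ s+t<1}3s^2(1-s-t)\,(1-s-t)^{k-1-j}(1-s)^{j-i-1}\,ds\,dt .
\]
As $k\to\infty$, the sum of these terms increases to
\[
\iint_{s,t>0,\ s+t<1}\frac{3s(1-s-t)}{s+t}\,ds\,dt=\frac14 .
\]
Thus $\E\eta_k^2\to\frac14$. The two sums in \eqref{eq:S1} are uncorrelated. They contribute $n\rho/4$ and $\frac14(\frac14+\rho)n+o(n)$ to the variance. The statement for $S_2$ follows by reflection.
\end{proof}

\subsection{The effect of one point}

Fix $k$ and put $\Omega'=\Omega_n\setminus\{Z_k\}$. For $z\in(0,1)^2$ and $i=1,2$, define
\begin{gather*}
\zeta_i(z)=S_i(\Omega'\cup\{z\})-S_i(\Omega'),\\
g_i(z)=\E[\zeta_i(z)\mid Z_1,\dots,Z_{k-1}],\qquad\mu_i(z)=\E\zeta_i(z).
\end{gather*}
The $\mu_i$ do not depend on $k$. By Lemma~\ref{lem:local}, $g_i(z)=\tO(1)$ uniformly in $k$ and $z$. The $k$th martingale difference \eqref{eq:Dk} of $S_i$ is $D_{k,i}=g_i(Z_k)-\int g_i$, where integrals are over the square. With $g=g_1+g_2$, the conditional variance of $D_{k,1}+D_{k,2}$ given $Z_1,\dots,Z_{k-1}$ is
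\[
V_k=\int g^2-\Bigl(\int g\Bigr)^2 .
\]

\begin{lem}\label{lem:mu}
The functions $\mu_i$ are bounded uniformly in $n$, and
\[
\mu_1(x,y)\to h(y)(1-h(x)),\qquad\mu_2(x,y)\to h(x)(1-h(y)).
\]
\end{lem}

\begin{proof}
The created covers contribute to $\mu_1(x,y)$ the amount
\begin{multline*}
\int_0^{1-x}\!\!\int_0^{y}h(y)\,(n-1)a(1-ab)^{n-2}\,db\,da\\
+\int_0^{x}\!\!\int_0^{1-y}h(y+b)\,(n-1)a(1-ab)^{n-2}\,db\,da .
\end{multline*}
For fixed $a>0$, the measure $(n-1)a(1-ab)^{n-2}db$ has mass at most $1$ and tends to the unit mass at $0$. So this contribution is bounded and tends to $h(y)$.

A destroyed cover is a rectangle $[s_0,s_1]\times[t_0,t_1]$ around $(x,y)$. Fix $s_0<x<s_1$ and put $a=s_1-s_0$. On the set $t_0<y<t_1$, the measure
\[
(n-1)(n-2)a^2\bigl(1-a(t_1-t_0)\bigr)^{n-3}dt_0\,dt_1
\]
has mass at most $1$ and tends to the unit mass at $(y,y)$. The expected loss is obtained by integrating $h(t_1)/a$ against this measure and then over $s_0,s_1$. By \eqref{eq:h}, it is bounded and tends to $h(x)h(y)$. The statement for $\mu_2$ follows by reflection.
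\end{proof}

\begin{lem}\label{lem:indep}
Uniformly in $k$, we have $\Var V_k=O(n^{-c})$ and
\[
\E[D_{k,1}D_{k,2}]=\int\mu_1\mu_2-\int\mu_1\int\mu_2+O(n^{-c}).
\]
\end{lem}

\begin{proof}
Put $\delta=n^{-2/3}$. A created or destroyed cover of height more than $\delta$ has width at most $\alpha/\delta$. Omitting these covers changes $\zeta_1(z)$ by $\tO(n^{-1/3})$. What remains depends only on the points in the horizontal strip of half-width $\delta$ around $z$. So, up to $\tO(n^{-1/3})$, the variable $g_1(z)$ is a function of the restriction of $\Omega_{k-1}$ to that strip. The same holds for $g_2(z)$ and the vertical strip.

Suppose $z$ and $z'$ differ by more than $2\delta$ in both coordinates, and consider their four strips. The union has area $O(\delta)$. A binomial law with success probability $p$ is within $p$ of the Poisson law of the same mean in total variation \cite{BH}. Hence the restriction of $\Omega_{k-1}$ to the union is within $O(\delta)$ of a Poisson process of intensity $k-1$. The overlaps of the strips have area $O(\delta^2)$, so they contain a point with probability $O(n\delta^2)$. The joint law of the four restrictions is therefore within $O(n^{-1/3})$ of a product law, and so within $O(n^{-1/3})$ of the product of its own marginals.

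By the Cauchy-Schwarz inequality, each mixed moment of degree at most $4$ in $g_1(z),g_2(z),g_1(z'),g_2(z')$ now equals the product of the individual moments, up to $O(n^{-1/7})$. The excluded pairs $(z,z')$ have measure $O(\delta)$. Integrating gives the second assertion. It also shows that $\int g^2$ and $G=\int g$ have variance $O(n^{-1/7})$. Finally, since $G=\tO(1)$,
\[
\Var(G^2)\le\|G-\E G\|_2\,\bigl\|(G-\E G)(G+\E G)^2\bigr\|_2=O(n^{-c}).\qedhere
\]
\end{proof}

We need the following theorem of Heyde and Brown \cite{HB}.

\begin{fact}\label{fact:HB}
Let $D_1,\dots,D_n$ be martingale differences with conditional variances $V_1,\dots,V_n$, and let $s^2=\sum\E D_k^2$. The distribution function of $s^{-1}\sum D_k$ differs from the standard normal one by at most an absolute constant times
\[
\Bigl(s^{-4}\sum\E D_k^4+s^{-4}\Var\sum V_k\Bigr)^{1/5}.
\]
\end{fact}

Write $Y^*=(Y-\E Y)/\sqrt{\Var Y}$.

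\begin{prop}\label{prop:clt}
We have $\Var N\sim\sigma^2n^3$. Moreover, there is $c_0>0$ such that, uniformly in $t\in\mathbb R$,
\[
\E e^{itN^*}=e^{-t^2/2}+O(|t|\,n^{-c_0}).
\]
\end{prop}

\begin{proof}
Since $\Cov(S_1,S_2)=\sum_k\E[D_{k,1}D_{k,2}]$, Lemmas~\ref{lem:mu} and~\ref{lem:indep} give
\[
\frac{\Cov(S_1,S_2)}n\to\Bigl(\int_0^1h(1-h)\Bigr)^2-\frac1{16}=\rho^2-\frac\rho2 .
\]
With Lemma~\ref{lem:var}, we obtain $\Var S/n\to\frac18+2\rho^2=\sigma^2$. Proposition~\ref{prop:lin} then gives $\Var N\sim\sigma^2n^3$ and $\|N^*-S^*\|_2=O(n^{-1/3})$.

The martingale differences of $S$ are $\tO(1)$. By Lemma~\ref{lem:indep} and Fact~\ref{fact:HB}, the distribution function of $S^*$ is within $O(n^{-c})$ of the normal one. By Chebyshev's inequality, their difference at $x$ is also at most $x^{-2}$. So the difference has $L^1$ norm $O(n^{-c/2})$. Integration by parts now gives the estimate for $S^*$, and hence for $N^*$.
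\end{proof}

\section{Switches}\label{sec:switch}

To estimate $\Prob(N=k)$ we can no longer discard the cuts and necks. We use moves whose effect on all of $N$ is known exactly.

\begin{dfn}
A \emph{column switch} is a set of four points, consecutive from left to right, with pattern $3142$ (\emph{off}) or $3412$ (\emph{on}). We call its leftmost, rightmost, top and bottom points $l,r,t,b$. To \emph{flip} the switch is to exchange the abscissas of $t$ and $b$. The \emph{rectangle} of the switch is the one spanned by $t$ and $b$, which is the same in both states. \emph{Row switches} are defined by reflection in the diagonal.
\end{dfn}

In both states, the order from bottom to top is $b,r,l,t$.

\begin{lem}[Switch Lemma]\label{lem:switch}
Turning on a column switch with rectangle $f$ creates the cover $(t,b)$. It creates or destroys no other cover, and it does not change which pairs of the other covers cross. It increases $N$ by
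\[
\kappa(f)+\#\{\text{covers }(b,p)\}+\#\{\text{covers }(p,t)\}.
\]
\end{lem}

\begin{proof}
\emph{Covers.} The only new inversion is $(t,b)$. The interior of an old inversion changes as a set in just two cases:
\begin{enumerate}
\item it is $(t,p)$ with $p$ below $b$, and it gains $b$;
\item it is $(p,b)$ with $p$ above $t$, and it gains $t$.
\end{enumerate}
The interior contains $r$ in Case 1 and $l$ in Case 2. So these inversions are not covers in either state.

\emph{Crossings.} The pattern of the four endpoints of two old covers can change only if they include both $b$ and $t$. If these endpoints form a crossing in one of the states, then $(b,t)$ is $(p_1,p_2)$ or $(p_3,p_4)$. The cover $(p_2,p_3)$ then falls under Case 1 or 2, which is impossible. A cover with endpoint $b$ or $t$ does not cross $f$, so $\kappa(f)$ is the same in both states. Thus the number of crossings increases by $\kappa(f)$.

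\emph{Cuts.} An interior containing both $b$ and $t$ contains the whole switch. Neither $3142$ nor $3412$ splits into a lower and an upper part, so the cuts of such an inversion are unaffected. In Case 1, the old interior begins with $r$, and the lower point $b$ is put in front of it. Every old cut survives, with $b$ added to its lower part. The only other possible cut has lower part $\{b\}$, and it exists exactly when $(b,p)$ is a cover. Case 2 is symmetric.

\emph{Necks.} We show that a neck in either state survives the flip. List the points of its closed bounding box from left to right:
\[
p_1,\ \text{northwest cell},\ p_2,\ \text{center},\ p_3,\ \text{southeast cell},\ p_4 .
\]
The list begins and ends with an ascent. The terms from $p_2$ to $p_3$ form a maximal decreasing run of length at least three. We may assume that $b$ and $t$ are both within the vertical range of the box and that at least one of them is in the list, since otherwise the list does not change. Then $l$ and $r$ are within the vertical range too.

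Suppose the switch is off, so the order is $l,b,t,r$. If only one of $b,t$ were in the list, then the list would begin with the descent $t,r$ or end with the descent $l,b$. So both are in it. If $t=p_2$, then $r$ is in the center and hence below $b$, which is false. Similarly $b\ne p_3$. So either both points lie in the northwest cell together with $p_1$, or both lie in the southeast cell together with $p_4$. The flip reorders that cell or removes one point from it, and the neck survives.

Suppose the switch is on, so the order is $l,t,b,r$. If both $t$ and $b$ are in the list, then so are $l$ and $r$. Thus $t,b$ is a maximal decreasing run of length two. It lies in the northwest or southeast cell, which the flip reorders. If only $b$ is in the list, then $b=p_1$ and the flip moves $t$ into the northwest cell. If only $t$ is, then $t=p_4$ and the flip moves $b$ into the southeast cell. In each case the neck survives.
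\end{proof}

\begin{cor}\label{cor:quad}
Take pairwise disjoint row and column switches, with rectangles $f_j$ and states $\eps_j\in\{0,1\}$, where $1$ means on. As a function of the states,
\[
N=N_0+\sum_jd_j\eps_j+\sum_{\substack{j<k\\ f_j\text{ crosses }f_k}}\eps_j\eps_k
\]
for some integers $N_0$ and $d_j$. If all are column switches, then the last sum is empty, and $0\le d_j-\kappa(f_j)\le2\Delta$ in every state.
\end{cor}

\begin{proof}
Flipping one switch leaves the others intact. By Lemma~\ref{lem:switch} and its reflection, turning on switch $k$ raises the increment of switch $j$ by $1$ if $f_j$ and $f_k$ cross, and otherwise leaves it unchanged. Rectangles of disjoint column switches are disjoint.
\end{proof}

Divide a rectangle $Q\subseteq[0,1]^2$ into nine equal cells. A \emph{column switch of $Q$} is a column switch of $\Omega_n$ that occupies places $4j-3,\dots,4j$ from the left, for some $j$, with $l,t$ in the north cell and $b,r$ in the south cell. \emph{Row switches of $Q$} are defined by reflection, so their points lie in the east and west cells. The rectangle of each column switch of $Q$ crosses that of each row switch of $Q$.

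\begin{lem}\label{lem:supply}
\begin{enumerate}
\item Fix rectangles $Q_1,\dots,Q_m$ with disjoint interiors. Their switches are pairwise disjoint. Given the picture obtained by turning all of them off, their states are independent fair bits. The same holds if only column switches are used.
\item If $Q$ has width $a$ and height $a'$ with $naa'^4\ge n^{1/10}$, then $Q$ has at least $c\,naa'^4$ column switches, except with negligible probability.
\end{enumerate}
\end{lem}

\begin{proof}
Two switches of the same kind occupy different blocks of four places, and two of different kinds lie in different cells. A flip keeps every point in its cell, and it preserves the blocks of four in both directions as sets. It changes the relative order of just two points, and these lie in cells that no switch of the other kind meets. So a flip preserves the family of switches. It also preserves Lebesgue measure, being an exchange of two coordinates. This proves Part 1.

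By the Chernoff bound, the vertical strip through the middle third of $Q$ contains at least $na/20$ blocks of four, except with negligible probability. Given the abscissas, each of these blocks is independently a column switch of $Q$ with probability $\frac12(a'/3)^4$. A second Chernoff bound gives Part 2.
\end{proof}

\section{The local limit theorem}\label{sec:llt}

\begin{prop}\label{prop:char}
For each $\delta>0$, the quantity $\E e^{i\theta N}$ is negligible, uniformly for $n^{-3/2+\delta}\le|\theta|\le\pi$.
\end{prop}

\begin{proof}
We may take $\theta>0$. We use the bound $|\cos u|\le e^{-u^2/2}$ for $|u|\le\pi/2$.

\emph{Case 1: $\theta\le n^{-4/5}$.} Put $\beta=\frac13\min(1,1/(n\theta))$, so that $\beta\ge\frac13n^{-1/5}$. Use the column switches of $Q=[0,1]\times[0,3\beta]$. By Corollary~\ref{cor:quad} and Lemma~\ref{lem:supply},
\[
|\E e^{i\theta N}|\le\E\prod_j|\cos(\theta d_j/2)| .
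\]
The following statements hold except with negligible probability. There are at least $cn\beta^4$ switches. Each $f_j$ has height between $\beta$ and $3\beta$, and so has width at most $\alpha/\beta$. Its abscissas lie in $[\frac13,\frac23]$, where $0.6\le h\le0.7$. By Lemmas~\ref{lem:local} and~\ref{lem:kappa},
\[
d_j=n\varphi_2(f_j)+O(n^{2/3}),\qquad\text{so}\qquad\tfrac12n\beta\le d_j\le3n\beta
\]
for large $n$. In particular $\theta d_j\le1$, and the product is at most $\exp(-c\,n^3\theta^2\beta^6)$. If $\theta\le1/n$, this is at most $\exp(-cn^{2\delta})$. Otherwise it is at most $\exp(-cn^{1/5})$.

\emph{Case 2: $\theta\ge n^{-4/5}$.} Put
\[
m=\lceil n^{1/30}\rceil,\qquad k=\lceil n^{4/5}\rceil,\qquad k'=\min(k,\lceil\theta^{-2}\rceil).
\]
Then $\theta\sqrt{k'}\le\pi$ and $kk'\theta^2\ge1$. Use the $m$ squares of side $1/m$ along the diagonal. Since $n/m^5\sim n^{5/6}$, each has at least $k$ switches of each kind, except with negligible probability.

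In each square keep the first $k$ column switches and the first $k'$ row switches free, and condition on everything else. Rectangles in different squares do not cross. By Corollary~\ref{cor:quad}, $N$ is then a constant plus $m$ independent variables of the form
\[
F=\sum_{j=1}^kd_j\eps_j+\sum_{j=1}^{k'}d'_j\eps'_j+\Bigl(\sum_{j=1}^k\eps_j\Bigr)\Bigl(\sum_{j=1}^{k'}\eps'_j\Bigr).
\]
Let $\eps''$ be an independent copy of $\eps'$, and put $T=\sum_j(\eps'_j-\eps''_j)$. Applying the Cauchy-Schwarz inequality and then averaging over $\eps$ first, we get
\[
|\E e^{i\theta F}|^2\le\E_\eps\bigl|\E_{\eps'}e^{i\theta F}\bigr|^2\le\E|\cos(\theta T/2)|^k .
\]
The event $\frac12\sqrt{k'}\le|T|\le\sqrt{k'}$ has positive probability for each $k'\ge1$, and this probability has a positive limit as $k'\to\infty$. So it is at least $c$. On this event, $|\cos(\theta T/2)|^k\le\exp(-kk'\theta^2/32)\le e^{-1/32}$. Hence $|\E e^{i\theta F}|\le1-c$, and the product over the $m$ squares is negligible.
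\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:mean} gives $\E N=n^2/4+o(n^{3/2})$. So the variance and the convergence in distribution follow from Proposition~\ref{prop:clt}.

Put $s^2=\Var N$ and $u=(k-\E N)/s$. Fourier inversion gives
\[
s\,\Prob(N=k)-\frac{e^{-u^2/2}}{\sqrt{2\pi}}
=\frac1{2\pi}\int_{\mathbb R}e^{-itu}\Bigl(\mathbf 1_{|t|\le\pi s}\,\E e^{itN^*}-e^{-t^2/2}\Bigr)dt .
\]
Take $\delta=c_0/3$. By Proposition~\ref{prop:clt}, the range $|t|\le n^\delta$ contributes $O(n^{-c_0/3})$. Since $s\le n^{3/2}$ for large $n$, Proposition~\ref{prop:char} shows that the rest contributes a negligible amount. Both bounds are uniform in $k$. Replacing $s$ by $\sigma n^{3/2}$ and $\E N$ by $n^2/4$ changes the left side by $o(1)$, uniformly in $k$.
\end{proof}

\section{Kazhdan-Lusztig polynomials at typical elements of $\maxsing$}\label{sec:kl}

The number of maximal points of a uniform element of $\fS_i$ equals $a$ with probability $c(i,a)/i!$. It is a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1i$. The same is true for minimal points.

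\begin{proof}[Proof of Theorem~\ref{thm:typical}]
By Lemma~\ref{lem:NC} and Theorem~\ref{thm:mean}, the chosen pair comes from a crossing with probability tending to $1$. In that case $P_{v,w}=1+q$. Let the closed bounding box of the crossing contain $M+2$ points. For fixed small $\eps>0$, \eqref{eq:nuasym} shows that $M<\eps n$ has limiting probability $O(\eps\log(1/\eps))$.

Given $M$, Lemma~\ref{lem:boxed} shows that the $(M-2)!\,(M-1)^2$ possibilities listed in Section~\ref{sec:mean} are equally likely. So we have a uniform element of $\fS_{M-2}$, divided into quadrants at two independent uniform gaps. Let $i$ and $j$ be the numbers of points in the southwest and northeast quadrants. With probability $1-O(\eps)$, both gaps are at least $\eps M$ from the ends. Given the gaps, $i$ and $j$ are hypergeometric. So when also $M\ge\eps n$, they exceed $\eps^3n/2$ with probability tending to $1$.

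Hence $\log i-\log n$ and $\log j-\log n$ are bounded in probability. Given $i$ and $j$, the patterns in the two quadrants are independent and uniform. The numbers $a$ and $b$ of Proposition~\ref{prop:bij} are then independent, and each is asymptotically normal with mean and variance $\log n+O(1)$. Since $\ell(w)-\ell(v)=a+b+3$, Part 1 follows.

For $k\ge2$, the polynomial $1+q^k$ comes exactly from the necks with $k-1$ points in the center. The polynomial $1+q+\dots+q^k$ comes exactly from the cuts with $\min(a,b)=k$. By Lemma~\ref{lem:boxed}, the expected numbers are
\[
\sum_{i,j}\nu_{i+j+k+1}\frac{i!\,j!}{(i+j+k+1)!}
\quad\text{and}\quad
\sum_{i,j}\nu_{i+j}\sum_{\min(a,b)=k}\frac{c(i,a)\,c(j,b)}{(i+j)!},
\]
where $\nu_M=0$ for $M>n-2$. The ratios $\nu_M/(n\log n)$ are uniformly bounded, and they tend to $1$ for each $M$. In both sums the total coefficient of $\nu_M$ is $O(M^{-2})$; in the second this holds because $i,j\ge2$. Dominated convergence gives Part 2.
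\end{proof}

For instance, $\gamma_2=\sum_{a\ge2}1/(a^2(a-1))=2-\pi^2/6$.

\begin{cor}
Let $N'(w)$ be the number of irreducible components of the non-Gorenstein locus of $X_w$. Then $(N'-n^2/4)/(\sigma n^{3/2})$ converges in distribution to a standard normal variable.
\end{cor}

\begin{proof}
Dou \cite{Dou} proved the conjecture of Woo and Yong that this locus is the union of the singular components along which $X_w$ is generically non-Gorenstein. By \cite{Co,Ma2}, the transversal singularity is a quadric cone in type III. In types I and II it is the variety of matrices of rank at most one, of size $(a+1)\times(b+1)$ and $2\times(a+b+2)$ respectively. Such a variety is Gorenstein exactly when the matrices are square.

So $N-N'$ counts the necks, the cuts with $a=b$, and the crossings with $a=b=0$. The cuts with $a=b=1$ and the crossings with $a=b=0$ each give $\nu_M$ the coefficient $\sum_{i+j=M-2}i!\,j!/M!=O(M^{-2})$. The same bound holds for the necks and for the cuts with $a,b\ge2$. Hence $\E(N-N')=O(n\log n)$, and Theorem~\ref{thm:main} applies.
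\end{proof}

\section{Examples}\label{sec:ex}

\begin{exmp}
We recompute the two examples of \cite{BW}, naming points by their values. The permutation $[6,8,4,7,5,3,1,2]$ has one crossing, formed by the covers $(6,5)$ and $(8,4)$. It has two cuts, on the inversions $(6,3)$ and $(8,3)$. It has one neck, namely $4,5,1,2$ with $3$ in the center. So $N=4$. The permutation
\[
[17,6,2,15,12,11,3,8,16,7,14,5,13,9,10,1,4]
\]
has $10$ crossings, $19$ cuts and no necks, so $N=29$. Both values agree with \cite{BW}. The second also shows that crossings need not dominate when $n$ is small.
\end{exmp}

\begin{exmp}
For $n=5$ we have $\nu_2=\frac4{15}$ and $\nu_3=\frac1{20}$, with coefficients $1$ and $\frac32$ in Theorem~\ref{thm:mean}. So $\E N=\frac{41}{120}$. That is, the Schubert varieties in $SL(5)/B$ have $41$ singular components in all.
\end{exmp}

\begin{remark}
The largest value of $N$ is far above the typical one. There are at most $n^3$ cuts, and crossings and necks are distinct occurrences of $3412$. This pattern has packing density $3/8$ \cite{AAHHS}, so $N\le(\frac1{64}+o(1))n^4$. The permutations $[k+1,\dots,n,1,\dots,k]$ considered in \cite{BW}, in which both runs increase, have $\binom k2\binom{n-k}2$ crossings. Hence $\max_{\fS_n}N\sim n^4/64$.
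\end{remark}

Theorem~\ref{thm:main} gives the order of $\Prob(N=k)$ only when $k-n^2/4=O(n^{3/2})$. We have not determined the large deviations of $N$, or the corresponding laws for the other classical groups.

\end{document}
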